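\documentclass[twocolumn,nobalancelastpage,pra,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\avgp}[1]{\langle #1 \rangle}
\newcommand{\pher}{\Delta\phi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\neff}{n_{\text{eff}}}
\newcommand{\ndiff}{\hat{n}_{\text{diff}}}

\begin{document}

\title{Loss-Tolerant Quantum Metrology with Undetected Probes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a phase measurement scheme that asymptotically reaches the ultimate quantum limit for a lossy sample although none of its $n$ probing particles is detected. The probes are used one at a time, and the phase is read from the interference of a single additional particle. At the working point this particle ends up unentangled and interferes with unit visibility, whatever the loss. For large $n$, the scheme is strictly more sensitive than every entangled state of $n$ probes sent through the sample in parallel. When the loss per particle is of order $1/n$, the advantage is a constant factor. We also obtain an exact scalar recursion for the best sensitivity of arbitrary adaptive strategies, and show that entanglement between two particles suffices to reach it for every $n$. At fixed loss, the optimal Fisher information falls short of the known linear bound by an amount of order $\sqrt{n}$. Our scheme attains this order, whereas parallel strategies fall short by at least order $n^{2/3}$.
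\end{abstract}

\maketitle

Many precision experiments come down to measuring the phase ($\phi$) that a sample imprints on particles passing through it. With $n$ probing particles and no loss, quantum effects can lower the phase uncertainty ($\pher$) from the shot-noise limit, $1/\sqrt{n}$, to the Heisenberg limit, $1/n$ \cite{GLM}. Real samples also absorb. Let $T$ be the amplitude transmission coefficient of the sample, $0<T<1$, and write $R=\sqrt{1-T^2}$ and $\kappa=T^2/R^2$. We will often express the sensitivity through the information $J=1/(2\pher)^2$, which is at most one quarter of the quantum Fisher information \cite{BC}. It is known that $J\leq\kappa n$ for every strategy, adaptive ones included \cite{Knysh,Escher,DM}. For \emph{parallel} strategies, in which an arbitrary state of $n$ probes and ancillas is prepared, exposed to the sample, and measured, there is the stronger bound \cite{Escher}
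\begin{align}\label{escher}
\pher\geq B(n)\equiv\frac{1+\sqrt{1+n/\kappa}}{2n}.
\end{align}
The task of lossy metrology is to find how closely these limits can be approached, and with what resources.
\par
One class of methods uses optimized $n$-particle entangled states \cite{Dorner}. A continuum analysis shows that they miss $\kappa n$ by a term of order $n^{2/3}$ \cite{Knysh}. Approximate error correction also approaches $\kappa n$, using spin squeezing of a memory that grows with $n$ \cite{ZJ}. For adaptive strategies there are iterative upper bounds \cite{KGAD} and numerical optimizations \cite{Kurd,LY}. Liu and Yang posed as an open problem whether a single ancillary qubit allows $J$ to grow even linearly \cite{LY}. If only the mean dose is restricted, squeezed light and weakly coupled chain interferometers reach the corresponding limit \cite{Caves,KK}; here we restrict the largest number of passages through the sample. A different method, due to Lahiri and Erhard \cite{LE}, reaches the Heisenberg limit with a separable output state and without detecting the probes. With loss, however, its output becomes entangled, its visibility drops to $T^n$, and its smallest uncertainty, $1/(nT^n)$, grows exponentially with $n$.
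\par
We show that undetected probes and single-particle interference are compatible with optimal performance under loss. Our scheme has $\pher=B(\neff)$, where $\neff$ falls short of $n$ by at most a logarithmic term [Eq.~(\ref{main})]. This is enough to surpass all parallel strategies for large $n$ [Eqs.~(\ref{par-low}) and (\ref{par-fixed})]. We then determine the exact optimum over all adaptive strategies [Eq.~(\ref{opt})] and prove that none of them approaches $\kappa n$ with a correction of smaller order than ours [Eq.~(\ref{second})]. A variant of the scheme answers the question of Ref.~\cite{LY} affirmatively.
\par
Our method takes from Ref.~\cite{LE} the idea of transferring the phase to a particle that never meets the sample, by making the paths of the probes identical \cite{ZWM}. Two further ingredients come from error correction: code words that look almost the same to the environment \cite{ZJ}, and a correction conditioned on whether a loss has occurred \cite{AWM}. We change the code from probe to probe and restore a pure state each time, so that no squeezing is needed. As in the works above, the sample is the only source of loss and the sensitivity is evaluated at a working point $\phi_0$. We write $\theta=\phi-\phi_0$ and compensate $\phi_0$ by a known phase shifter.
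\par
The scheme is as follows. Particle $0$ has two paths, $p_0$ and $p_0'$. We define $\ket{\pm}=(\ket{p_0}\pm\ket{p_0'})/\sqrt2$ and
\begin{align}\label{psim}
\ket{\psi_m}&=\frac{1}{\sqrt2}\big(e^{im\theta/2}\ket{p_0}+e^{-im\theta/2}\ket{p_0'}\big)\nonumber\\
&=\ket{+}+i\theta\frac m2\ket{-}+O(\theta^2).
\end{align}
The particle starts in $\ket{+}$, i.e., with $m=0$, and goes through $n$ stages. Suppose that it enters a stage with density operator $\ket{\psi_m}\bra{\psi_m}+O(\theta^2)$. By linearity, the remainder stays of second order and can be ignored. A source emits one probe, either into a path $a$ that crosses the sample or into a path $b$ that avoids it, according to
\begin{subequations}\label{emit}
\begin{align}
\ket{p_0}&\to\ket{p_0}\ket{a},\\
\ket{p_0'}&\to\ket{p_0'}\big(c\ket{a}+\sqrt{1-c^2}\ket{b}\big),
\end{align}
\end{subequations}
where $0\leq c\leq1$ is a setting of the stage. The sample acts as $\ket{a}\to Te^{i\theta}\ket{a}+R\ket{\text{lost}}$. The state is then a sum of two parts, in which the probe survives or is lost:
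\begin{subequations}\label{branches}
\begin{align}
\sqrt2\ket{\Psi_{\rm s}}&=Te^{i(1+m/2)\theta}\ket{p_0,a}+Tc\,e^{i(1-m/2)\theta}\ket{p_0',a}\nonumber\\
&\quad+\sqrt{1-c^2}\,e^{-im\theta/2}\ket{p_0',b},\\
\sqrt2\ket{\Psi_{\rm l}}&=R\big(e^{im\theta/2}\ket{p_0}+c\,e^{-im\theta/2}\ket{p_0'}\big)\ket{\text{lost}}.
\end{align}
\end{subequations}
\par
Each part has the form $\sum_j\sqrt{w_j}e^{i\nu_j\theta}\ket{j}$ with orthonormal $\ket{j}$. Let $w=\sum_jw_j$, and let $\bar\nu$ and $\sigma$ be the mean and standard deviation of $\nu_j$ with weights $w_j/w$. The part then equals
\begin{align}\label{uv}
\sqrt w\,e^{i\bar\nu\theta}\big(\ket{u}+i\theta\sigma\ket{v}\big)+O(\theta^2),
\end{align}
where $\ket{u}=\sum_j\sqrt{w_j/w}\ket{j}$ and $\ket{v}=\sigma^{-1}\sum_j\sqrt{w_j/w}(\nu_j-\bar\nu)\ket{j}$ are orthonormal and independent of $\theta$.\footnote{If $\sigma=0$, take for $\ket{v}$ any unit vector in the span of the $\ket{j}$ that is orthogonal to $\ket{u}$.} We now apply a unitary operation $W$ such that
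\begin{align}\label{W}
W\ket{u_{\rm s}}&=\ket{+}\ket{a},& W\ket{v_{\rm s}}&=\ket{-}\ket{a},\nonumber\\
W\ket{u_{\rm l}}&=\ket{+}\ket{\text{lost}},& W\ket{v_{\rm l}}&=\ket{-}\ket{\text{lost}}.
\end{align}
The first line plays the role of path identity: a surviving probe leaves in one path, whatever its history. The second line needs no access to the lost particle. It describes a beamsplitter that acts on particle $0$ when $a$ and $b$ are both empty.
\par
The probe is now discarded \emph{without being detected}. By Eqs.~(\ref{psim}), (\ref{uv}), and (\ref{W}), particle $0$ is left in the state $\ket{\psi_{m'}}\bra{\psi_{m'}}+O(\theta^2)$ with $m'=2w_{\rm s}\sigma_{\rm s}+2w_{\rm l}\sigma_{\rm l}$. Applying the identity $w^2\sigma^2=\sum_{j<k}w_jw_k(\nu_j-\nu_k)^2$ to Eq.~(\ref{branches}), we obtain
\begin{align}\label{recursion}
m'=R^2cm+T\sqrt{T^2c^2m^2+(1-c^2)[(m+1)^2+c^2]}.
\end{align}
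The values $m_0=0,m_1,\dots,m_n$, and hence all settings, are fixed in advance. At $\theta=0$, particle $0$ leaves each stage in the pure state $\ket{+}$. It is therefore not entangled with any probe, lost or not, and its interference pattern has unit visibility.
\par
After the last stage, a balanced beamsplitter superposes $p_0$ and $p_0'$. We set its phase so that the difference of the output counts is $\ndiff=i\ket{p_0}\bra{p_0'}-i\ket{p_0'}\bra{p_0}$. Then $\avgp{\ndiff}=m_n\theta+O(\theta^2)$ and $\avgp{\ndiff^2}=1$. The phase uncertainty at the working point is thus
\begin{align}\label{unc}
\pher=\frac{\Delta n_{\text{diff}}}{|\partial_\phi\avgp{\ndiff}|}=\frac1{m_n}.
\end{align}
For $c=0$, the probes cross the sample only when particle $0$ is in $p_0$, as in Ref.~\cite{LE}. Equation~(\ref{recursion}) then gives $m_n=T+T^2+\dots+T^n$. This reproduces the Heisenberg limit as $T\to1$ and exceeds $nT^n$ for all $n\geq2$, but it stays bounded as $n$ grows.
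\par
We now let $c$ increase from stage to stage, so that a lost probe reveals less and less about the path of particle $0$. We put
\begin{align}\label{choice}
K=2\kappa,\quad M=m+K,\quad c=\frac mM,\quad d=1-c=\frac KM.
\end{align}
Isolating and squaring the root in Eq.~(\ref{recursion}), and using $T^{-2}=1+2/K$, we find that $\delta=m'-m$ is the larger zero of
\begin{align}\label{Phi}
\Phi(\delta)=2Kc+1-c^4-2c(M+2)\delta-\delta^2/T^2.
\end{align}
This function is concave, with $\Phi(0)>0$ and $\Phi(d)=-d^2(2c+c^2+2/K)<0$. It lies above its chord on $[0,d]$, so $\delta>0$ and
\begin{align}\label{chord}
\frac d\delta\leq1+\frac{|\Phi(d)|}{\Phi(0)}\leq1+\frac{Ad^2}{K},\qquad A=2+\frac1K.
\end{align}
The second inequality holds because $A\Phi(0)\geq4Kc+2c+2(1-c^4)\geq2Kc+Kc^2+2$. Multiplying by $\delta/d$ gives $1\leq M\delta/K+A\delta/M$, which remains true when the last term is replaced by $\min(1,A\delta/M)$. The inequality $\ln(1+t)\geq2t/(2+t)$ for $t\geq0$ implies $\min(1,At)\leq(A+\frac12)\ln(1+t)$. With $M'=M+\delta$, we therefore have
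\begin{align}\label{step}
1\leq\frac{M'^2-M^2}{2K}+\Big(A+\frac12\Big)\ln\frac{M'}M.
\end{align}
Let us define $\neff$ by $(m_n+K)^2=K^2+2K\neff$, which is equivalent to $1/m_n=B(\neff)$. Summing Eq.~(\ref{step}) over the stages gives $n\leq\neff+[1+1/(4T^2)]\ln(1+\neff/\kappa)$. It follows that, for every $n$ and $T$,
\begin{subequations}\label{main}
\begin{align}
\pher&=\frac{1+\sqrt{1+\neff/\kappa}}{2\neff},\\
\neff&\geq n-\Big(1+\frac1{4T^2}\Big)\ln\Big(1+\frac n\kappa\Big).
\end{align}
\end{subequations}
For example, with $n=1000$ and $1\%$ loss, Eq.~(\ref{main}) guarantees $\pher<2.2\times10^{-3}$, whereas $1/(nT^n)\approx0.15$.
\par
In terms of $J=m_n^2/4$, the definition of $\neff$ reads $J+2\kappa\sqrt J=\kappa\neff$. Since $J\leq\kappa n$, at fixed $T$ our scheme has
\begin{align}\label{ours}
J\geq\kappa n-2\sqrt{\kappa^3n}-O(\ln n).
\end{align}
It thus attains the ultimate limit asymptotically for any loss. The leading-order sensitivity persists as long as $|\theta|\ll1/m_n$, just as for an ordinary fringe of the same slope.\footnote{Attach the unobservable factor $e^{-i\kappa\theta}$ to $\ket{\text{lost}}$. For complex $\theta$ with imaginary part $t$, a passage through the sample multiplies the squared norm by at most $\max(1,T^2e^{-2t}+R^2e^{2\kappa t})=1+O(t^2)$. The analytic continuation of $\avgp{\ndiff}$ is therefore bounded, uniformly in $n$, for $|t|\leq n^{-1/2}$. By Cauchy's estimate, its second derivative on the real axis is $O(n)=O(m_n^2)$.}
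\par
We next compare the scheme with other strategies. The most general adaptive strategy offers $n$ probes to the sample in turn, each in a superposition of entering and not entering it. Arbitrary ancillas and $\theta$-independent operations are allowed between passages, and a repeated passage counts as a new probe. The sensitivity cannot get worse if we make all operations unitary by enlarging the ancilla and reveal the record $\omega$ of which probes were lost. Each record then has an unnormalized pure state $\ket{\psi_\omega}+i\theta\ket{\chi_\omega}+O(\theta^2)$. For a measured observable $\hat O$, which may depend on $\omega$, and any real numbers $h_\omega$, we have $\partial_\theta\avgp{\hat O}=-2\,\text{Im}\sum_\omega\bra{\psi_\omega}\hat O\ket{\chi_\omega-h_\omega\psi_\omega}$. Taking $\avgp{\hat O}=0$ at the working point and using the Cauchy--Schwarz inequality, we obtain the quantum Cram\'er--Rao bound in the form
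\begin{align}\label{CR}
J\leq\sum_{\omega:\,\psi_\omega\neq0}\ \min_{h\in\mathbb R}\|\chi_\omega-h\psi_\omega\|^2.
\end{align}
\par
In a parallel strategy, a component in which $S$ particles enter the sample and $L$ are lost acquires the phase $(S-L)\theta$. Components with the same record and different $S$ are orthogonal. Equation~(\ref{CR}) therefore gives, for any function $h$ (cf.~\cite{Dorner,Knysh}),
\begin{align}\label{par}
J_{\text{par}}\leq\max_{0\leq S\leq n}\E[S-h(L)]^2,
\end{align}
where $L$ is binomial with $S$ trials and probability $R^2$. This covers fermions and bosons, in distinct or shared modes. The best affine $h$ yields Eq.~(\ref{escher}). As is familiar from the estimation of a bounded mean \cite{Bickel}, nonlinear choices do better. We use them in two regimes.
\par
Consider first weak loss: $n\to\infty$ with $r=n/\kappa>0$ fixed. Let $\alpha=1/(1+\sqrt{1+r})$. By Eq.~(\ref{main}), our scheme has $\liminf J/n^2\geq\alpha^2$. In Eq.~(\ref{par}), put $S=nt$ and $h=n\tilde h$. The distribution of $L$ tends to the Poisson distribution of mean $rt$, in total variation and uniformly in $t\in[0,1]$. For this distribution and $\tilde h=\alpha+\beta L$ with $\beta=(1-\alpha)/(1+r)$,
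\begin{align}
\E[t-\tilde h(L)]^2=\beta^2rt+[(1-\beta r)t-\alpha]^2.
\end{align}
The right-hand side is convex in $t$ and equals $\alpha^2$ at $t=0$ and $t=1$. Replacing $\tilde h$ by the bounded function $\min(\tilde h,1)$ lowers it strictly for every $t>0$. Next, reduce $\tilde h(0)$ by $\epsilon\in(0,\alpha)$. This adds $\epsilon e^{-rt}(2t-2\alpha+\epsilon)$, which is negative for $t\leq\alpha/2$. On $[\alpha/2,1]$ it is smaller than the margin already gained, provided $\epsilon$ is small. The maximum over $t$ is now below $\alpha^2$, so that for every $r>0$,
\begin{align}\label{par-low}
\limsup\frac{J_{\text{par}}}{n^2}<\alpha^2\leq\liminf\frac J{n^2}.
\end{align}
\emph{Our scheme therefore surpasses every parallel strategy by a constant factor.} At $r=0.9$, for instance, the limiting value of $n\pher$ is $e^{r/2}\approx1.57$ for the scheme of Ref.~\cite{LE}. It is $(1+e^{r/2})/2\approx1.28$ for the unbalanced NOON state, which is the optimal $n$-photon state there \cite{Knysh}. For our scheme it is at most $(1+\sqrt{1+r})/2\approx1.19$.
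\par
Consider now fixed $T$. The variable $\tilde S=L/R^2$ has mean $S$ and variance $\kappa S$. We take $h=\tilde S-DY/(4n)$, where $D=(\kappa n^2)^{1/3}$ and $Y=\max(0,\tilde S-n+2D)$. Then
\begin{align}\label{risk}
\E[S-h]^2=\kappa S-\frac{D}{2n}\text{Cov}(\tilde S,Y)+\frac{D^2}{16n^2}\E Y^2.
\end{align}
Since $Y\leq|\tilde S-S+2D|$, we have $\E Y^2\leq4D^2+\kappa n$, and the last term is at most $[\frac14+o(1)]\kappa D$. The covariance is nonnegative because $Y$ is a nondecreasing function of $\tilde S$. For $S\leq n-D$, the first two terms are thus at most $\kappa n-\kappa D$. For $S>n-D$, we have $Y=\tilde S-n+2D$ unless $\tilde S<S-D$. By Hoeffding's inequality, this exception has probability at most $e^{-2R^4D^2/n}$. All variables are $O(n)$, so the covariance is $\kappa S+o(1)$, and the first two terms are at most $\kappa n-\kappa D/2+o(1)$. Combining the two cases, we find
\begin{align}\label{par-fixed}
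J_{\text{par}}\leq\kappa n-\Big[\frac14-o(1)\Big]\kappa^{4/3}n^{2/3}.
\end{align}
The exponent agrees with Ref.~\cite{Knysh}. Equations~(\ref{ours}) and (\ref{par-fixed}) show that, at any fixed loss, our scheme is strictly better than all parallel strategies once $n$ is large enough.
\par
We now determine the best sensitivity, $J_{\text{opt}}$, of all adaptive strategies. Consider the state $\ket{\psi}+i\theta\ket{\chi}$ belonging to one record, just before a passage. We normalize it and choose its overall phase so that $\|\psi\|=1$ and $\text{Re}\avgp{\psi|\chi}=0$. By Eq.~(\ref{CR}), its information is $x=\|\chi\|^2$, which unitary operations leave unchanged. Let $\hat P$ project onto the states in which the next probe enters the sample, and write
\begin{align}\label{H}
H\equiv\text{Re}\begin{pmatrix}\bra{\psi}\hat P\ket{\psi}&\bra{\psi}\hat P\ket{\chi}\\ \bra{\chi}\hat P\ket{\psi}&\bra{\chi}\hat P\ket{\chi}\end{pmatrix}=q\begin{pmatrix}1&y\\y&y^2+z\end{pmatrix},
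\end{align}
with $0<q\leq1$.\footnote{If $\hat P\ket{\psi}=0$, no loss occurs at the working point and $x$ cannot increase. The choice $q=1$, $y=0$, $z=x$, which keeps $x$ unchanged, is then at least as good. Indeed, the functions $V_k$ in Eq.~(\ref{bellman}) are nondecreasing by induction, because raising $x$ enlarges the set (\ref{allowed}) and raises $x'$.} Both $H$ and $\text{diag}(1,x)-H$ are Gram matrices and hence positive semidefinite. This is equivalent to
\begin{align}\label{allowed}
0\leq qz\leq x,\qquad qy^2\leq(1-q)(x-qz).
\end{align}
The probe is lost with probability $w=R^2q$. The two vectors then become $R\hat P\psi$ and $R\hat P\chi$, and the information after normalization is $z$. Otherwise they become $\psi'=(1-\hat P)\psi+T\hat P\psi$ and $\chi'=(1-\hat P)\chi+T\hat P(\chi+\psi)$. For these, $\|\psi'\|^2=1-w$, $\text{Re}\avgp{\psi'|\chi'}=w(\kappa-y)$, and $\|\chi'\|^2=x-wz+\kappa q-w(\kappa-y)^2$. Their information after normalization, $x'$, is therefore fixed by
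\begin{subequations}\label{move}
\begin{align}
&wz+(1-w)x'=x+\kappa-\ell,\label{move:a}\\
&\ell=\kappa(1-q)+\frac{w}{1-w}(\kappa-y)^2\geq0.\label{move:b}
\end{align}
\end{subequations}
Define $V_0(x)=x$ and
\begin{align}\label{bellman}
V_{k+1}(x)=\sup_{q,y,z}\big[wV_k(z)+(1-w)V_k(x')\big],
\end{align}
where the supremum runs over the set (\ref{allowed}). Induction on the number of remaining probes, together with Eq.~(\ref{CR}), gives $J_{\text{opt}}\leq V_n(0)$.
\par
Conversely, every choice allowed by Eq.~(\ref{allowed}) can be realized with particle $0$ and one probe. Let particle $0$ be in the state (\ref{psim}) with $m=2\sqrt x$. In its two-dimensional space, choose real vectors $\psi_a,\chi_a$ with Gram matrix $H$ and real vectors $\psi_b,\chi_b$ with Gram matrix $\text{diag}(1,x)-H$. We replace Eq.~(\ref{emit}) by
\begin{align}
\ket{+}&\to\ket{\psi_a}\ket{a}+\ket{\psi_b}\ket{b},\nonumber\\
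\sqrt x\ket{-}&\to\ket{\chi_a}\ket{a}+\ket{\chi_b}\ket{b},
\end{align}
which preserves inner products. All vectors remain real after the sample. Both parts of the state thus have the form (\ref{uv}), with $\sigma_{\rm s}^2=x'$ and $\sigma_{\rm l}^2=z$, and Eq.~(\ref{W}) applies. This time we check whether the probe has survived and choose the next settings accordingly. At the end we measure $\sqrt{x_n}\,\ndiff$, where $x_k$ denotes the record-dependent information after $k$ probes. The signal has slope $2\E x_n$ and variance $\E x_n$, so $J=\E x_n$. Hence, for every $n$ and $T$,
\begin{align}\label{opt}
J_{\text{opt}}=V_n(0).
\end{align}
\emph{No strategy is more sensitive than those that hold only two particles at a time.}
\par
It remains to find how much can be gained over the scheme with undetected probes. By Eq.~(\ref{move:a}), any sequence of choices obeys $\kappa n-\E x_n=\sum_{k=0}^{n-1}\E\ell_k$, and we bound this sum from below. Adding the same constant $x_*>0$ to $x$, $z$, and $x'$ preserves Eqs.~(\ref{allowed}) and (\ref{move}) and leaves $\ell$ unchanged. In bounding the sum, we may thus assume that $x_k\geq x_0=x_*$, with $x_*$ as large as we like. Put $s=\sqrt x$ and $s'=w\sqrt z+(1-w)\sqrt{x'}$, and define $\tau=s\ell/\kappa^2$ and $g=s(s'-s)/\kappa$. Equation~(\ref{move:a}) becomes
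\begin{align}\label{variance}
\kappa(1-2g)=\ell+(s'-s)^2+\frac w{1-w}(s'-\sqrt z)^2,
\end{align}
so that $g\leq\frac12$. The function $\mu(\lambda)=3(\lambda/32)^{1/3}-3\lambda/4$ is positive on $(0,\sqrt2)$. Fix a closed interval $\mathcal I\subset(0,\sqrt2)$ and a number $\zeta\in(0,1)$. We claim that for sufficiently large $x$, every allowed choice satisfies
\begin{align}\label{tradeoff}
\tau-\lambda g\geq\zeta\mu(\lambda)\quad\text{for all }\lambda\in\mathcal I.
\end{align}
\par
Suppose instead that Eq.~(\ref{tradeoff}) fails along a sequence with $s\to\infty$. Since $\tau\geq0$ and $g\leq\frac12$, both $\tau$ and $g$ are bounded along this sequence. We pass to a subsequence on which $\tau$, $g$, and $\lambda$ converge, and denote the limits by the same letters. Then $\ell\to0$ and $s'-s\to0$. Equation~(\ref{move:b}) gives $1-q\leq\ell/\kappa$, and hence $q\to1$, $w/(1-w)\to1/\kappa$, and $y\to\kappa$. By Eq.~(\ref{variance}), $(s-\sqrt z)^2\to\kappa^2(1-2g)$, so that $|x-z|/s\to2\kappa\sqrt{1-2g}$. Equation~(\ref{allowed}) implies $qy^2\leq(1-q)|x-z|+(1-q)^2x$, which in the limit gives
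\begin{align}
1\leq2\tau\sqrt{1-2g}+\tau^2.
\end{align}
It follows that $\tau>0$ and $1-2\tau^2\leq4\tau^2(1-2g)$. The inequality of arithmetic and geometric means now yields
\begin{align}
\tau-\lambda g\geq\frac\tau2+\frac\tau2+\frac\lambda{8\tau^2}-\frac{3\lambda}4\geq\mu(\lambda)>\zeta\mu(\lambda).
\end{align}
This contradiction proves Eq.~(\ref{tradeoff}).
\par
We multiply Eq.~(\ref{tradeoff}) by $\kappa^2/s$ and average over records. With $\bar s_k=\E\sqrt{x_k}$, Jensen's inequality gives
\begin{align}
\E\ell_k\geq\kappa\lambda_k(\bar s_{k+1}-\bar s_k)+\zeta\kappa^2\mu(\lambda_k)/\bar s_k
\end{align}
for any $\lambda_k\in\mathcal I$. Let $I=\int_{\mathcal I}\mu\,d\lambda$, and let $\lambda_0>\dots>\lambda_n$ divide $\mathcal I$ into $n$ parts that contribute equally to this integral. Then $(\lambda_{k-1}-\lambda_k)\mu(\lambda_k)=[1+o(1)]I/n$ uniformly in $k$. Summing by parts and dropping nonnegative boundary terms, we find
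\begin{align}
\sum_{k=0}^{n-1}\E\ell_k&\geq\sum_{k=1}^{n-1}\Big[\kappa(\lambda_{k-1}-\lambda_k)\bar s_k+\frac{\zeta\kappa^2\mu(\lambda_k)}{\bar s_k}\Big]\nonumber\\
&\quad-\kappa\lambda_0\sqrt{x_*}\nonumber\\
&\geq[2-o(1)]\sqrt{\zeta I\kappa^3n},
\end{align}
where each bracket has been bounded by twice the geometric mean of its terms. The estimate is uniform over strategies. We can take $\zeta$ arbitrarily close to $1$ and $I$ arbitrarily close to $\int_0^{\sqrt2}\mu\,d\lambda=3/8$. Together with Eq.~(\ref{ours}), this shows that at fixed $T$,
\begin{align}\label{second}
\sqrt{\frac32}-o(1)\leq\frac{\kappa n-J_{\text{opt}}}{\sqrt{\kappa^3n}}\leq2+o(1).
\end{align}
\emph{A deficit of order $\sqrt n$ is unavoidable, and the scheme with undetected probes attains this order.} The iterative bound of Ref.~\cite{KGAD} lies only $O(\ln n)$ below $\kappa n$, so Eq.~(\ref{second}) improves on it for large $n$.\footnote{Each step of that bound limits the gain from one passage in terms of the information $x$ already present. For $x>0$, the allowed choice $z=0$, $y=\kappa$, $q=x/(x+\kappa^2)$ has $\ell=\kappa^3/(x+\kappa^2)$. The iterated bound must therefore grow by at least $\kappa-\kappa^3/(x+\kappa^2)$ per step, and these deficits add up to $O(\ln n)$.}
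\par
Finally, we turn to the question of Ref.~\cite{LY}. There the probe is a two-level system, which corresponds to path $a$ being empty ($\ket{0}$) or occupied ($\ket{1}$), and the sample is a phase shift with amplitude damping. In this language our scheme needs only a three-level ancilla, with one level for each of the three terms in Eq.~(\ref{emit}). If particle $0$ is to be the entire ancilla, we proceed as follows. We prepare the probe in $(\ket{0}+\ket{1})/\sqrt2$ and, conditioned on $\ket{0}$, apply $\ket{\pm}\to\cos\gamma\ket{\pm}\mp\sin\gamma\ket{\mp}$. After the sample, we rotate the plane spanned by $\ket{+,1}$ and $\ket{-,0}$ so that $T\ket{+,1}-\sin\gamma\ket{-,0}\to N\ket{+,1}$, where $N^2=T^2+\sin^2\gamma$. To leading order in each component, the two parts of the state become
\begin{align}
\sqrt2\ket{\Psi_{\rm s}}&=N\ket{+,1}+\cos\gamma\ket{+,0}+i\theta\frac{mT}2\ket{-,1}\nonumber\\
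&\quad+i\theta\frac TN\Big(\sin\gamma+\frac m2\cos\gamma\Big)\ket{-,0},\nonumber\\
\sqrt2\ket{\Psi_{\rm l}}&=R\ket{+,0}+i\theta\frac{mRT}{2N}\ket{-,0}.
\end{align}
We add these parts incoherently and discard the probe. Because $N^2+\cos^2\gamma+R^2=2$, particle $0$ is again in the state (\ref{psim}) to first order, now with
\begin{align}
m'=\frac TN(m+\sin\gamma\cos\gamma).
\end{align}
For $\sin\gamma=T^2/(m+2)$, the difference $m'^2-m^2$ is a positive continuous function of $m\geq0$ that tends to $T^2$ as $m\to\infty$. Hence $m_n^2/n\to T^2$, and one ancillary qubit suffices for the Fisher information to grow linearly.
\par
In summary, the exponential sensitivity to loss found in Ref.~\cite{LE} is not inherent in phase measurement with undetected probes. When the emission amplitudes are graded and the paths are made identical after each probe, the output at the working point stays separable and the visibility stays at unity. The sensitivity then approaches the ultimate limit faster than any parallel entangled strategy allows. The price is a controlled interaction between particle $0$ and each probe, which entangles the two during a stage and goes beyond passive linear optics. We have assumed that these operations and the storage of particle $0$ are ideal.
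\par
Two questions remain open. Equation~(\ref{second}) fixes the order of the correction to $\kappa n$ but not its coefficient, so we do not know exactly how much is gained by detecting the probes. Our proof that two particles suffice also relies on loss leaving a record that can be read without disturbing the stored phase. It would be interesting to learn how large a memory is needed for noise, such as dephasing, that leaves no such record.

\end{document}
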